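\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dq}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[$\dq$-Neumann at singular boundary points]
{Compactness of the $\dq$-Neumann operator on domains with singularities in the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a strongly pseudoconvex domain in a Hermitian complex space of pure dimension $n$ with isolated singularities. We allow conical singular points on the boundary of $\Omega$. We show that the $\dq$-Neumann operator on $(p,q)$-forms is then compact if $p+q>n$ or $q=n$, and that it can be unbounded in every other bidegree with $q\geq1$. If the boundary is transversal to the cones, we obtain necessary and sufficient conditions for boundedness and for compactness. They involve finitely many cohomology groups of the base of each cone.
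\end{abstract}

\maketitle

\section{Introduction}

On a smoothly bounded strongly pseudoconvex domain in a complex manifold, the $\dq$-equation has only finitely many obstructions in $L^2$, and the $\dq$-Neumann operator is compact in every bidegree $(p,q)$ with $q\geq1$. This is Kohn's theorem (see \cite{FK}, \cite{St}). One would like to know how much of it survives on singular spaces.

The $L^2$-cohomology of such spaces was studied by Pardon and Stern \cite{PS}, and by Forn{\ae}ss, {\O}vrelid and Vassiliadou \cite{FOV2}, \cite{OV}. Ruppenthal \cite{R2} proved that the $\dq$-Neumann operator is compact for $p+q\neq n-1,n$ on strongly pseudoconvex domains in Stein spaces with isolated singularities, provided that \emph{no singular point lies on the boundary}. {\O}vrelid and Ruppenthal \cite{OR} added the case $p=0$ and allowed general boundaries, again free of singularities. See \cite{ER} for subelliptic estimates at an interior singular point and \cite{B} for compact spaces. Where singularities may meet the boundary, the existence theorems known to us either concern forms of top degree (see \cite{D}, \cite{Se}), or shrink the domain and require data vanishing to high order \cite{FOV1}. Such points are known to cause obstructions in the related extension problem \cite{AM}. Here we determine what they do to the $\dq$-Neumann operator when they are conical.

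Let $X$ be a Hermitian complex space of pure dimension $n\geq2$ with only isolated singularities. We call an open set $\Omega\subset\subset X$ \emph{strongly pseudoconvex} if $\Omega=\{\rho<0\}$ near each $x\in b\Omega$, where $\rho$ is smooth and strictly plurisubharmonic in a local embedding, and $d\rho(x)\neq0$ if $x$ is a regular point. $X$ need not be Stein, and $b\Omega$ may be empty. As in \cite{R2}, let $\Omega^*=\Omega-\Sing X$, let $\dq_w$ be the $\dq$-operator in the sense of distributions on $L^2_{p,q}(\Omega^*)$, and let $N_{p,q}$ be the inverse of $\Box_{p,q}=\dq_w\dq_w^*+\dq_w^*\dq_w$, extended by zero on the kernel. It is bounded exactly if $\Box_{p,q}$ has closed range.

A singular point $a$ is \emph{conical} if the germ $(X,a)$ is isomorphic to the germ at $0$ of the cone $Z\subset\C^L$ over a connected projective manifold $Y\subset\PP^{L-1}$. We always take $Y$ not contained in a hyperplane.

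\begin{thm}\label{thm:main}
Let $\Omega\subset\subset X$ be strongly pseudoconvex, and let $p+q>n$ or $q=n$. Assume that the singular points in $b\Omega$ are conical; if $p=n$ or $q=n$, they may be arbitrary. Then $\dq_w$ has closed range, of finite codimension in $\ker\dq_w$, in $L^2_{p,q}(\Omega^*)$ and in $L^2_{p,q+1}(\Omega^*)$, and $N_{p,q}$ is compact.
\end{thm}

One might hope that the hypothesis on the boundary in \cite{R2} can be dropped in the low degrees as well. This is false, and the range of bidegrees in Theorem \ref{thm:main} is optimal:

\begin{thm}\label{thm:counter}
For every $n\geq2$ there are an $n$-dimensional cone $Z$ over a projective manifold and a ball $B$ with $0\in bB$ such that $\Omega=Z\cap B$ is strongly pseudoconvex and the following holds. Whenever $1\leq q\leq n-1$ and $p+q\leq n$, the range of $\dq_w$ in $L^2_{p,q}(\Omega)$ is not closed, and $N_{p,q}$ is unbounded.
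\end{thm}

Both theorems come from a criterion which depends on the singularity. Let $a\in b\Omega$ be conical. Since $\C^L$ is the Zariski tangent space of $Z$, we may take $\rho$ strictly plurisubharmonic near $0\in\C^L$. Let $\ell$ be the linear form $-2\partial\rho(0)$. We call $a$ \emph{transversal} if $\{\ell=0\}$ is a hyperplane transversal to $Y$; by Bertini's theorem this is the generic position. The $\C^*$-invariant holomorphic $p$-forms on $Z^*=Z-\{0\}$ define a vector bundle $\E^p$ on $Y$. Contraction with the Euler field gives an exact sequence
\begin{equation}\label{eq:euler}
0\rightarrow\Omega^p_Y\rightarrow\E^p\overset{\iota}{\longrightarrow}\Omega_Y^{p-1}\rightarrow0.
\end{equation}
For a bidegree $(p,q)$ with $q\geq1$ we put
$$H_k=H^q(Y,\E^p(k)),\qquad \kappa=p+q-n+1.$$
The groups $H_k$ vanish for large $k$. Those with $k\geq\kappa$ are represented by forms which are square-integrable at the vertex (compare \cite{R1}). Multiplication by $\ell$ maps $H_k$ to $H_{k+1}$. Consider the conditions
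\begin{itemize}
\item[(C1)] $\ell\cdot H_k=0$ for all $k\geq\kappa$,
\item[(C2)] $\ell\cdot H_{\kappa-1}=0$, and $H_k=0$ for all $k>\kappa$,
\item[(C3)] $H_k=0$ for all $k\geq\kappa$.
\end{itemize}
Clearly (C3) $\Rightarrow$ (C2) $\Rightarrow$ (C1).

\begin{thm}\label{thm:criterion}
Let $\Omega\subset\subset X$ be strongly pseudoconvex, and let each singular point in $b\Omega$ be conical, and either transversal or subject to (C3). Let $q\geq1$. If $\Omega$ itself contains singular points, assume that $p+q\neq n$ or $p=0$.

(i) The range of $\dq_w$ in $L^2_{p,q}(\Omega^*)$ is closed if and only if (C1) holds at every singular point of $b\Omega$. It then has finite codimension in $\ker\dq_w$.

(ii) There is a compact $\dq_w$-solution operator on this range if and only if (C2) holds at every singular point of $b\Omega$.

If the hypotheses hold for both $(p,q)$ and $(p,q+1)$, then $N_{p,q}$ is bounded exactly if (C1) holds in both bidegrees, and compact exactly if (C2) does.
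\end{thm}

All three possible kinds of behaviour occur already for hypersurfaces:

\begin{cor}\label{cor:hyp}
Let $Z\subset\C^{n+1}$ be the cone over a smooth hypersurface of degree $d\geq2$, and let $\Omega\subset\subset Z$ be strongly pseudoconvex with the vertex as a transversal boundary point. Then $N_{0,n-1}$ is compact if $d\leq n$, bounded but not compact if $d=n+1$, and unbounded if $d\geq n+2$.
\end{cor}

The restriction on interior singular points in Theorem \ref{thm:criterion} is that of \cite{OR}. We do not know whether Theorem \ref{thm:main} holds for non-conical boundary points when $p+q>n$ and $p,q<n$. On surfaces there is no such bidegree, so Theorems \ref{thm:main} and \ref{thm:counter} determine the optimal range for arbitrary isolated singularities when $n=2$.

The proof uses the Levi polynomial $h$ of $\rho$. Near $a$, the domain is fibred by the level sets $\{h=\tau\}$, which have radius about $(\Re\tau)^{1/2}$. We treat $\tau$ as an independent variable. This separates the cone from the boundary, and it solves the $\dq$-equation with a gain, up to finitely many terms $g_i(h)\alpha_i$ with $g_i$ holomorphic. These terms lie exactly at the borderline of $L^2$-solvability, and we estimate them by duality on the level sets. Our tools are classical: the $L^2$-estimates of H\"ormander and Demailly \cite{H1}, \cite{D}, H\"ormander's use of the Koszul complex \cite{H2} in the formalism of Andersson \cite{A}, and extension from a hypersurface by solving $\dq$, in the spirit of \cite{OT}.

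Section \ref{sec:local} reduces closed range and compactness to local statements. Section \ref{sec:cone} contains the necessary analysis on cones. In Section \ref{sec:main} we construct the solutions, prove that our conditions are necessary, and deduce the theorems. We close with the $\dq_s$-Neumann operator.

\section{A local criterion for closed range and compactness}\label{sec:local}

Fix $(p,q)$ with $q\geq1$. The following notions do not depend on the Hermitian metric.

\begin{defn}
A point $x\in\overline\Omega$ is \emph{good} if it has a neighbourhood $W$ with this property: every sequence of closed forms $f_j$ tending weakly to $0$ in $L^2_{p,q}(\Omega^*)$ can be written on $\Omega^*\cap W$ as $f_j=\dq v_j+e_j$, with $v_j\to0$ and $e_j\to0$ in $L^2$.

A singular point $a\in b\Omega$ is \emph{solvable with weight} $\varpi\geq1$ if it has a neighbourhood $W$ such that, for every closed $u\in L^2_{p,q}(\Omega^*)$, the equation $\dq v=u$ has a solution on $\Omega^*\cap W$ with $\int\varpi|v|^2dV\lesssim\|u\|^2$.
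\end{defn}

We use the following result of \cite{R2} and \cite[Theorem 1.1]{OR}. Let $B$ be a small generic ball around an isolated singular point, and let $p+q\neq n$ or $p=0$. Then the range of $\dq_w$ in $L^2_{p,q}((X\cap B)^*)$ is closed and of finite codimension in $\ker\dq_w$, and there is a compact solution operator on it.

\begin{lem}\label{lem:good}
Regular points of $X$ in $\overline\Omega$ are good. Singular points in $\Omega$ are good if $p+q\neq n$ or $p=0$. A singular point $a\in b\Omega$ is good if $q=n$. If $p=n$, it is solvable with weight $1/r$, where $r$ is the distance to $a$ in a local embedding.
\end{lem}

\begin{proof}
In the first two cases, $\Omega$ agrees near the point with a subdomain on which the range has finite codimension and a compact solution operator exists, by Kohn's theorem or the result just quoted. Let $e_j$ be the component of $f_j$ orthogonal to that range, and apply the solution operator to $f_j-e_j$.

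If $q=n$, extend $f_j$ by zero from $\Omega\cap B$ to $X\cap B$. It remains closed, and the same argument applies. If $p=n$, use H\"ormander's estimate for $(n,q)$-forms on the Stein manifold $\{\rho<0,\ r<r_0\}$ with the weight $\log r+r$. Its Levi form is at least a constant times $r^{-1}i\partial\dq r^2$.
\end{proof}

\begin{thm}\label{thm:local}
Assume that every point of $\overline\Omega$ is good or is a singular boundary point which is solvable with some weight. Then the range of $\dq_w$ in $L^2_{p,q}(\Omega^*)$ is closed and of finite codimension in $\ker\dq_w$. If each weight tends to infinity at its point, then the minimal solution operator is compact.
\end{thm}

\begin{proof}
Let $f_j\in\ker\dq_w\cap\Dom\dq_w^*$ tend weakly to $0$, with $\dq_w^*f_j$ bounded. If $f_j=\dq v_j+e_j$ on $\Omega^*\cap W$ and $\chi\in C^\infty_{cpt}(W)$ is real, then
$$\|\chi f_j\|^2=(\chi^2v_j,\dq_w^*f_j)-(\dq(\chi^2)\wedge v_j,f_j)+(\chi^2e_j,f_j).$$
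At a good point the right side tends to $0$. So $f_j\to0$ in $L^2$ outside every neighbourhood of the finitely many remaining points.

At such a point $a$, take $e_j=0$ and $0\leq\chi\leq1$ with small support, $\chi=1$ near $a$. The second term tends to $0$, and hence
$$\limsup\|\chi f_j\|^2\lesssim\big(\inf_{\Omega^*\cap\,\supp\chi}\varpi\big)^{-1/2}\limsup\|\dq_w^*f_j\|,$$
with a constant independent of $\chi$.

Thus $f_j\to0$ if $\dq_w^*f_j\to0$. It follows that $\ker\dq_w\cap\ker\dq_w^*$ has finite dimension, and that $\|f\|\lesssim\|\dq_w^*f\|$ on its orthogonal complement in $\ker\dq_w\cap\Dom\dq_w^*$. This is the first assertion.

If the weights tend to infinity, shrinking $\supp\chi$ shows that $f_j\to0$ in any case. So the minimal solution operator of $\dq_w^*$ is compact. Its adjoint is the minimal solution operator of $\dq_w$.
\end{proof}

\section{The $\dq$-complex on a cone}\label{sec:cone}

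We give $Z^*$ the Euclidean metric $\omega=i\partial\dq r^2$, $r=|z|$. For a form $f$ of total degree $d$ we put $|f|_\circ=r^d|f|$. This norm and the measure $d\mu=r^{-2n}dV$ are invariant under dilations. We also use
$$d\nu=r^{-2(p+q)}dV=r^{2-2\kappa}d\mu.$$
Thus $|f|_\circ^2d\nu$ equals $|f|^2dV$ for $(p,q)$-forms and $r^{-2}|f|^2dV$ for $(p,q-1)$-forms. Fix a smooth function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Put $\chi_s=\chi(r/s)$ and $A_s=\{s/2\leq r\leq s\}$.

A \emph{homogeneous $(p,j)$-form of degree $k$} is the pull-back to $Z^*$ of a smooth $(0,j)$-form on $Y$ with values in $\E^p(k)$. It satisfies $|f|_\circ\lesssim r^k$. Let $\alpha$ and $\alpha^*$ be closed homogeneous forms of types $(p,q)$ and $(n-p,n-1-q)$. We set
$$\langle\alpha,\alpha^*\rangle=\int_{Z^*}\dq\chi_s\wedge\alpha\wedge\alpha^*.$$
By rotation this vanishes unless the degrees are $k$ and $-k$ for some $k$. In that case, integration along the fibres of $Z^*\to Y$ shows that it is $\pm2\pi i$ times the Serre pairing of $H_k$ with $H^{n-1-q}(Y,\E^{n-p}(-k))$; note that $\E^n=\Omega_Y^{n-1}$.

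\begin{lem}\label{lem:L2}
There is a constant $K\geq0$ with the following property. Let $G$ be an open subset of $Z^*$ or of $Z^*\times\C$ which carries a complete K\"ahler metric. Let $\varphi$ be smooth on $G$, with $\Theta=i\partial\dq(\varphi-K\log r^2)\geq0$. If $f\in L^2(G,e^{-\varphi})$ is a closed $(0,j)$-form, $j\geq1$, with values in $\Lambda^pT^*Z^*$, and if the right side below is finite, then $\dq w=f$ has a solution with
$$\int_G|w|^2e^{-\varphi}dV\leq\int_G|f|^2_\Theta\, e^{-\varphi}dV.$$
Here $|f|_\Theta^2=\langle[\Theta,\Lambda]^{-1}f,f\rangle$, where $f$ is viewed as a form of top holomorphic degree.
\end{lem}

\begin{proof}
We view $f$ as a form of top holomorphic degree with values in $\Lambda^{n-p}TZ^*$. The tangent spaces of $Z^*$ are constant along the lines of the cone, so this Hermitian bundle is a pull-back from $Y$. For large $K$, it therefore becomes Nakano semi-positive when its metric is multiplied by $r^{-2K}$. Now apply \cite[Theorem VIII.6.1]{D}.
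\end{proof}

We need two standard properties of $|\cdot|_\Theta$. If $\Theta\geq\beta\omega$ on an open set in $Z^*$, then $|f|^2_\Theta\lesssim|f|^2/\beta$. If $\Theta\geq i\zeta\wedge\overline\zeta$ for a $(1,0)$-form $\zeta$, then $|\overline\zeta\wedge f|_\Theta\lesssim|f|$. By taking weak limits, it is enough in Lemma \ref{lem:L2} that the hypotheses hold on each member of an exhaustion of $G$.

Next, fix an integer $m\geq K+1$ so large that $H^i(Y,\E^p(k))=0$ for all $i\geq1$ and $k\geq\kappa+m$. Let $\Lambda^\bullet$ be the exterior algebra on generators $e_1,\dots,e_L$, which anticommute with $1$-forms. We give $e_i$ the degree $-m$ and the norm $|e_i|_\circ=r^{-m}$. Put
$$\delta=\sum_iz_i^m\,e_i\wedge\cdot\,,\qquad\sigma=\frac{\sum_i\overline z_i^m\,e_i^*\lrcorner}{\sum_i|z_i|^{2m}},\qquad\nabla=\dq+\delta.$$
Then $\nabla^2=0$ and $\nabla\sigma+\sigma\nabla=1+\mathcal N$, where $\mathcal N=\dq\sigma+\sigma\dq$ is a nilpotent bundle map. Since $1+\mathcal N$ commutes with $\nabla$, the bundle map $U=\sigma(1+\mathcal N)^{-1}$ satisfies $\nabla U+U\nabla=1$. The maps $\delta$ and $U$ preserve homogeneous forms and their degrees, and they are bounded for $|\cdot|_\circ$. Let $Tw$ be the $\Lambda^0$-component of $Uw$. If $w_0$ is the $\Lambda^0$-component of $w$, then
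\begin{equation}\label{eq:homotopy}
w_0=\dq Tw+T\nabla w.
\end{equation}

Let $P^j_k$ be the finite-dimensional space of $\Lambda^j$-valued holomorphic $p$-forms on $Z^*$ which are homogeneous of degree $k$, with the $L^2$-norm on $\{r=1\}$. The Koszul complex is a resolution of $\E^p(k)$ on $Y$, and it is acyclic for $k\geq\kappa$ by the choice of $m$. So, for $k\geq\kappa$, the map $T$ induces the usual isomorphism from the cohomology of $(P^\bullet_k,\delta)$ at $P_k^{q+1}$ onto $H_k$.

Choose orthonormal bases of $\ker\delta\cap(\delta P_k^q)^\perp\subset P_k^{q+1}$ for all $k\geq\kappa$. Call their elements $c_i$, and let $k_i$ be the degree of $c_i$. The finitely many closed homogeneous $(p,q)$-forms
$$\alpha_i=Tc_i$$
represent a basis of $\bigoplus_{k\geq\kappa}H_k$. Let $S:P_k^j\to P_k^{j-1}$ be the minimal right inverse of $\delta$ on its range, extended by zero on the orthogonal complement.

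\begin{lem}\label{lem:S}
For $j\geq2$, the norm of $S$ on $P_k^j$ is bounded independently of $k\geq\kappa$.
\end{lem}

\begin{proof}
It suffices to treat large $k$. Then the $\dq$-equation on $Y$ is solvable in $\E^p(k+lm)$, $l\geq0$, with a uniform $L^2$-bound, by the Kodaira--Nakano estimate. Let $c\in P_k^j$ be $\delta$-closed and put $w=Uc$, so that $\nabla w=c$. The component of $w$ of highest antiholomorphic degree is $\dq$-closed. If that degree is positive, write the component as $\dq x$ and replace $w$ by $w-\nabla x$. After at most $n$ such steps, $w$ is holomorphic, $\delta w=c$ and $\|w\|\lesssim\|c\|$.
\end{proof}

A holomorphic $\Lambda^j$-valued $p$-form $f$ on $Z^*\cap\{r<R\}$ has an expansion $f=\sum f_k$ with $f_k\in P^j_k$. The expansion is orthogonal for the norm
$$[f]_R^2=\int_{\{r<R\}}|f|_\circ^2\,d\nu .$$
If $[f]_R<\infty$, only degrees $k\geq\kappa$ occur. By Lemma \ref{lem:S}, $S$ is bounded for $[\,\cdot\,]_R$, uniformly in $R$. Cauchy's estimate on $\{r=R/2\}$ and the Schwarz lemma on the lines of the cone give
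\begin{equation}\label{eq:schwarz}
|f|_\circ\lesssim r^\kappa R^{-1}[f]_R\qquad\text{for }r\leq R/2.
\end{equation}

\section{Compactness of the $\dq$-Neumann operator at conical boundary points}\label{sec:main}

\subsection{Solution operators for the $\dq_w$-equation}

Let $a=0$ be a conical point of $b\Omega$. By Taylor's formula, $\rho=\lambda-\Re h$, where $h=\ell+Q$, $Q$ is a holomorphic quadratic form, and $\lambda\sim r^2$ is strictly plurisubharmonic. On $\Omega$, near $0$, we have
\begin{equation}\label{eq:basic}
r^2\lesssim\Re h\leq|h|\lesssim r,\qquad|\ell|\lesssim|h|.
\end{equation}
For a small $\epsilon>0$, let $D$ and $D'$ be the parts of $\Omega$ near $0$ on which $|h|<\epsilon$ and $|h|<\epsilon/4$, respectively. They are Stein manifolds. Fix a large constant $M$, with $\lambda\leq Mr^2/2$, and put
$$R=R(\tau)=(\Re\tau/M)^{1/2}.$$
For $z\in D'$, let $B(z)$ be the disc $\{|\tau-h(z)|<\Re h(z)/2\}$. By \eqref{eq:basic}, all these discs lie in
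$$\Delta=\{\tau:\ 0<|\tau|<\epsilon/2,\ |\tau|^2<M\Re\tau\}.$$
We write $dA$ for the area measure in $\tau$.

If $\ell\neq0$, there is $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:sublevel}
\mu\big(A_s\cap\{|h-\tau|\leq ts\}\big)\lesssim t^{2\gamma}
\end{equation}
for small $s$ and all $\tau\in\C$, $t>0$. Indeed, after rescaling, this concerns the functions $\ell+sQ-\tau/s$ on $A_1$. Since $\ell$ is nowhere locally constant on $Z^*$, the Weierstrass preparation theorem writes them locally, where they are small, as units times monic polynomials of bounded degree, uniformly in the parameters. The set on which a monic polynomial of degree $d$ has modulus at most $t$ has area $O(t^{2/d})$.

If $a$ is transversal, then $d\ell\neq0$ on $Z^*$. So $|dh|\sim1$ near $0$, and we take $\gamma=1$. For $\ell=0$ we also put $\gamma=1$.

\begin{prop}\label{prop:main}
For every closed $u\in L^2_{p,q}(D)$ there are a form $v$ on $D'$ and holomorphic functions $g_i$ on $\Delta$ such that
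\begin{equation}\label{eq:decomp}
u=\dq v+\sum_ig_i(h)\,\alpha_i\quad\text{on }D'.
\end{equation}
With $\Gamma(\tau)=\sum_i|g_i(\tau)|R^{k_i-\kappa}$, they satisfy
\begin{equation}\label{eq:lossy}
\int_{D'}|v|^2|h|^{-\gamma/2}dV+\int_\Delta\Gamma^2|\tau|^{\gamma/2}dA\lesssim\|u\|^2.
\end{equation}
\end{prop}

\begin{proof}
Put $\eta=\gamma/(4q+12)$. Weights that are powers of $|h|$ or $|\tau|$ have no curvature and can be inserted freely in Lemma \ref{lem:L2}.

\emph{Step 1: reduction to a holomorphic form.}
Put $w_0=u$. For $j=1,\dots,q$ we solve $\dq w_j=-\delta w_{j-1}$ on $D$, where $w_j$ is a $\Lambda^j$-valued $(p,q-j)$-form. The right side is closed. We have $|w_j|_\circ^2d\nu=|w_j|^2r^{-2j(m+1)}dV$, so we use Lemma \ref{lem:L2} with
$$\varphi=j(m+1)\log r^2+r^{2\eta}-2j\eta\log|h|,\qquad\Theta\geq\eta^2r^{2\eta-2}\omega.$$
Since $r^{-2\eta}\lesssim|h|^{-2\eta}$, induction gives
\begin{equation}\label{eq:wj}
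\int_D|w_j|_\circ^2|h|^{2j\eta}d\nu\lesssim\|u\|^2.
\end{equation}
Put $w=\sum w_j$ and $c=\nabla w=\delta w_q$. Then $c$ is holomorphic and $\Lambda^{q+1}$-valued, and $\delta c=0$. By \eqref{eq:homotopy},
\begin{equation}\label{eq:step1}
u=\dq Tw+Tc.
\end{equation}

\emph{Step 2: extension from the graph of $h$.}
Let
$$\widehat D=\{(z,\tau)\in Z^*\times\C:\ Mr^2<\Re\tau,\ |\tau|<\epsilon/2\}.$$
It carries a complete K\"ahler metric, with potential the sum of $r^2+|\tau|^2$ and the functions $-\log(-\phi)$ for $\phi=Mr^2-\Re\tau$, $|\tau|^2-\epsilon^2/4$ and $\log r^2$.

Put $\xi=(h(z)-\tau)/\tau^3$. If $(z,\tau)\in\widehat D$ and $|\xi|\leq1$, then $|\tau|\sim|h|\lesssim r$. Hence $|\tau|^3\lesssim|\tau|\Re\tau$, so $\Re h\geq\Re\tau/2>\lambda$, and $z\in D$. Therefore $\widetilde c=\chi(|\xi|^2)c(z)$ is well defined on $\widehat D$. The form
$$f=\frac{\dq\widetilde c}{h-\tau}=\tau^{-3}\chi'(|\xi|^2)\,d\overline\xi\wedge c$$
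is closed. We solve $\dq G=f$ by Lemma \ref{lem:L2}, exhausting $\widehat D$ by the sets $\{\Re\tau>t\}$, with
$$\varphi=\big((q+1)m+q\big)\log r^2+\eta\log(1+|\xi|^2)-2q\eta\log|\tau|.$$
On $\{|\xi|\leq1\}$ we have $\Theta\gtrsim i\,d\xi\wedge d\overline\xi$, so $|f|_\Theta^2\lesssim|\tau|^{-6}|c|^2$. For fixed $z$, the set of $\tau$ with $|\xi|\leq1$ has area $O(|h|^6)$. Moreover $(1+|\xi|^2)^{-\eta}\gtrsim|\tau|^{6\eta}$ on $\widehat D$, and $2(q+3)\eta=\gamma/2$. With \eqref{eq:wj}, we obtain
$$\int_{\widehat D}|G|_\circ^2|\tau|^{\gamma/2}d\nu\,dA\lesssim\|u\|^2.$$
The forms $F=\widetilde c-(h-\tau)G$ and $W=-\delta G$ are holomorphic on $\widehat D$, and
$$F(z,h(z))=c(z),\qquad\delta F=(h-\tau)W.$$
For $\tau\in\Delta$ put $\Phi(\tau)=[G(\cdot,\tau)]_R+R^{-1}[\widetilde c(\cdot,\tau)]_R$. On $\Delta$ we have $|\tau|\lesssim R$. So $|h-\tau|\lesssim R$ for $r<R$, and the area bound above also controls the second term of $\Phi$. Hence
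\begin{equation}\label{eq:Phi}
[F]_R\lesssim R\Phi,\qquad[W]_R\lesssim\Phi,\qquad\int_\Delta\Phi^2|\tau|^{\gamma/2}dA\lesssim\|u\|^2.
\end{equation}

\emph{Step 3: solution on the cone.}
The homogeneous components $F_k(\tau)$ and $W_k(\tau)$ are holomorphic in $\tau$. By \eqref{eq:Phi} they vanish for $k<\kappa$. Since
$$\tau W_k=\ell W_{k-1}+QW_{k-2}-\delta F_k$$
and $\tau\neq0$, induction on $k$ shows that every $W_k$ is $\delta$-exact. So $W=\delta SW$, and $F'=F-(h-\tau)SW$ is $\delta$-closed. Consequently
$$F'=\delta SF'+\sum_ig_i(\tau)c_i.$$
All terms are holomorphic in $\tau$, because $S$ does not depend on $\tau$. For $\tau\in\Delta$ we have $[F']_R\lesssim R\Phi$ and $[c_i]_R\sim R^{k_i-\kappa+1}$. With \eqref{eq:schwarz} this gives
\begin{equation}\label{eq:GammaPhi}
\Gamma\lesssim\Phi,\qquad|SF'|_\circ\lesssim r^\kappa\Phi\quad\text{for }r\leq R/2.
\end{equation}
The bound for $\Gamma$ in \eqref{eq:lossy} follows.

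Let $\psi=r^2/\Re h$ and $D_1=D'\cap\{\psi<1/(8M)\}$. On $D_1$, put $b(z)=(SF')(z,h(z))$. Then $c=\delta b+\sum g_i(h)c_i$, and $T\delta b=-\dq Tb$ by \eqref{eq:homotopy}. So \eqref{eq:step1} becomes
$$u'=\dq v_1\ \text{ on }D_1,\qquad\text{where }\ u'=u-\sum_ig_i(h)\alpha_i,\quad v_1=Tw-Tb.$$
The closed form $u'$ is defined on all of $D'$. We claim that
\begin{equation}\label{eq:core}
\int_{D_1}|v_1|^2|h|^{-\gamma/2}dV+\int_{D'}r^2|u'|^2|h|^{-\gamma/2}dV\lesssim\|u\|^2.
\end{equation}
For $Tw$ and $u$, this follows from \eqref{eq:wj} and $r^2\lesssim|h|^\gamma$.

For the other terms, let $\Psi(z)^2$ be the mean of $\Phi^2$ over $B(z)$. For $\tau\in B(z)$ we have $r\lesssim R$, and $r\leq R/2$ if $z\in D_1$. The sub-mean value property in $\tau$ and \eqref{eq:GammaPhi} give $|b|_\circ\lesssim r^\kappa\Psi$ on $D_1$ and $|g_i(h)\alpha_i|_\circ\lesssim r^\kappa\Psi$ on $D'$. So both $|Tb|^2dV$ and $r^2|g_i(h)\alpha_i|^2dV$ are $\lesssim r^4\Psi^2d\mu$. Summing \eqref{eq:sublevel} over dyadic $s\lesssim R$, we find
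$$\int_{\{z\in D':\,\tau\in B(z)\}}r^4d\mu\lesssim\sum_ss^4(R^2/s)^{2\gamma}\lesssim R^{4+2\gamma}\lesssim R^4|\tau|^\gamma.$$
By Fubini's theorem,
$$\int_{D'}r^4\Psi^2|h|^{-\gamma/2}d\mu\lesssim\int_\Delta\Phi^2|\tau|^{\gamma/2}dA\lesssim\|u\|^2.$$
This proves \eqref{eq:core}.

\emph{Step 4: solution up to the boundary.}
Let $\widetilde\chi=\chi(16M\psi)$. The closed form
$$u''=u'-\dq(\widetilde\chi v_1)=(1-\widetilde\chi)u'-\dq\widetilde\chi\wedge v_1$$
is supported where $\psi\geq1/(32M)$, and $\psi$ is bounded on $D'$. Use Lemma \ref{lem:L2} on $D'$ with $\varphi=(K+1)\log\psi+\psi+\frac\gamma2\log|h|$. Then $\Theta\geq i\partial\dq(\log\psi+\psi)$, and
$$i\partial\dq\log\psi=i\partial\dq\log r^2+i\partial\log\Re h\wedge\dq\log\Re h\geq0,$$
$$i\partial\dq\psi\geq\psi\, i\partial\log\psi\wedge\dq\log\psi.$$
On the support of $u''$, therefore, $\Theta$ dominates a multiple of $i\partial\psi\wedge\dq\psi$. It also dominates a multiple of
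$$r^{-2}\omega=i\partial\dq\log r^2+i\partial\log r^2\wedge\dq\log r^2.$$
Hence $|u''|_\Theta^2\lesssim r^2|u'|^2+|v_1|^2$, the last term being present only on $D_1$. We have $e^{-\varphi}\gtrsim|h|^{-\gamma/2}$ on $D'$, and $e^{-\varphi}\lesssim|h|^{-\gamma/2}$ on $\supp u''$. By \eqref{eq:core} we obtain a solution of $\dq v_2=u''$ such that $v=\widetilde\chi v_1+v_2$ satisfies \eqref{eq:decomp} and \eqref{eq:lossy}.

If $\ell=0$, then $\Re h\lesssim r^2$, so $D_1$ is empty for large $M$. In that case Step 4 alone proves the proposition, with $g_i=0$.
\end{proof}

\subsection{Duality on the level sets}

In this subsection and the next, $a$ is transversal and $q\leq n-1$. For $\tau\in\Delta$, $|\tau|<\epsilon/4$, let $X_\tau=D'\cap\{h=\tau\}$. Let $\|f\|_\tau$ be the $L^2(X_\tau)$-norm of the function $|f|$. Since $|dh|\sim1$,
\begin{equation}\label{eq:coarea}
\int\|f\|_\tau^2\,dA\sim\int_{D'}|f|^2dV.
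\end{equation}
On $X_\tau$ we have $|\tau|\lesssim r\lesssim R$ and $|\ell|\lesssim|\tau|$. By rescaling, $X_\tau\cap A_s$ has volume $O(s^{2n-2})$. So a form $f$ of total degree $d$ satisfies
\begin{equation}\label{eq:shell}
\|1_{A_s}f\|_\tau\lesssim s^{n-1-d}\sup_{X_\tau\cap A_s}|f|_\circ.
\end{equation}

For an $(n,n-1)$-form $\Xi=dh\wedge\Xi'$ put $I_\tau(\Xi)=\pm2\pi i\int_{X_\tau}\Xi'$. The sign is chosen so that Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
I_\tau(\Xi)=\int_{Z^*}\frac{\dq\Xi}{h-\tau}
\end{equation}
for smooth $\Xi$ with compact support in $\{0<r\leq R\}$. Note that the level set $\{h=\tau,\ r\leq R\}$ is a compact subset of $X_\tau$. We have $|I_\tau(f\wedge\phi)|\lesssim\|f\|_\tau\|\phi\|_\tau$.

Let $f=\dq v$, where $f$ and $v$ are locally square-integrable and $f$ has type $(p,q)$. Then for almost every $\tau$,
\begin{equation}\label{eq:stokes}
I_\tau(f\wedge\phi)=\pm I_\tau(v\wedge\dq\phi)
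\end{equation}
for all smooth $(n-p,n-1-q)$-forms $\phi$ whose support meets $X_\tau$ in a compact set. To see this, test the equation against $\phi\wedge e(h)d\overline h$ with $e\in C^\infty_{cpt}(\C)$, use Fubini's theorem, and let $\phi$ run through a countable $C^1$-dense family.

\begin{lem}\label{lem:test}
Let $\alpha^*$ be a closed homogeneous $(n-p,n-1-q)$-form of degree $-k$, and let $0<s\leq R$. Let $\phi$ be one of the following forms:
\begin{itemize}
\item[(I)] $\phi=\tau\chi_s\alpha^*$, where $\tau$ is regarded as a constant;
\item[(II)] $\phi=-\dq\chi_s\wedge\beta^*$, if $\ell\alpha^*=\dq\beta^*$ with $\beta^*$ homogeneous of degree $1-k$.
\end{itemize}
Then the following hold.

(a) Let $\alpha$ be a closed homogeneous $(p,q)$-form of degree $j$, with $j\geq k$ in case (I). Then
$$I_\tau(\alpha\wedge\phi)=\langle\alpha,\alpha^*\rangle+O(|\tau|s^{j-k-1}).$$

(b) $\|\dq\phi\|_\tau\lesssim|\tau|s^{\kappa-k-2}$. In case (I), this improves by a factor $|\tau|/s$ if $\alpha^*$ is $\ell$ times a homogeneous form.

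(c) In case (II), $\|\phi\|_\tau\lesssim s^{\kappa-k}$. In case (I) with $k=\kappa$, $\|\phi\|_\tau\lesssim1$.
\end{lem}

\begin{proof}
Put $\Xi_s=\dq\chi_s\wedge\alpha\wedge\alpha^*$. It is supported in $A_s$, and $|\Xi_s|_\circ\lesssim s^{j-k}$. By \eqref{eq:sublevel} with $\gamma=1$, we have $\int_{A_s}|h-\tau|^{-1}d\mu\lesssim1/s$.

In case (I), $\chi_t$ vanishes near $X_\tau$ for small $t$. Applying \eqref{eq:cauchy} to $(\chi_s-\chi_t)\alpha\wedge\alpha^*$, we get
$$I_\tau(\alpha\wedge\phi)=\int\frac{\tau\,\Xi_s}{h-\tau}+\int\frac{\Xi_t}{1-h/\tau}.$$
The first term is $O(|\tau|s^{j-k-1})$. The second tends to $\langle\alpha,\alpha^*\rangle$ as $t\to0$, because $j\geq k$.

In case (II), $\dq(\alpha\wedge\phi)=\ell\,\Xi_s$. Hence
$$I_\tau(\alpha\wedge\phi)=\int\Xi_s+\int\frac{(\tau-Q)\,\Xi_s}{h-\tau},$$
and $|Q|\lesssim R^2\lesssim|\tau|$ on $A_s$. This proves (a).

In both cases $\dq\phi$ is supported in $A_s$, and $|\dq\phi|_\circ\lesssim|\tau|s^{-k}$ on $X_\tau$. A factor $\ell$ in $\alpha^*$ contributes $|\tau|$ instead of $s$. So (b) follows from \eqref{eq:shell}, as does the first part of (c). In case (I) with $k=\kappa$, summing \eqref{eq:shell} over dyadic $t\gtrsim|\tau|$ gives $\|\phi\|_\tau^2\lesssim\sum_t|\tau|^2t^{-2}\lesssim1$.
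\end{proof}

\begin{thm}\label{thm:suff}
Under (C1), the point $a$ is solvable with weight $1$. Under (C2), it is solvable with weight $\log(1/|h|)$.
\end{thm}

\begin{proof}
Assume (C1). We first find primitives of the $\alpha_i$ on $D'$. There are homogeneous forms $\beta_i'$ and $\beta_i''$, of degrees $k_i+1$ and $k_i+2$, and constants $q_{ij}$ with
$$\ell\alpha_i=\dq\beta_i',\qquad Q\alpha_i=\dq\beta_i''+\sum_{k_j=k_i+2}q_{ij}\alpha_j.$$
By descending induction on $k_i$, define $\beta_i=h^{-1}(\beta_i'+\beta_i''+\sum q_{ij}\beta_j)$. Then $\dq\beta_i=\alpha_i$. Since $r^2\lesssim|h|$, we have $|\beta_i|_\circ\lesssim r^{k_i+1}/|h|$.

Now let $u$, $v$ and $g_i$ be as in Proposition \ref{prop:main}. The form $v+\sum g_i(h)\beta_i$ solves the $\dq$-equation for $u$ on $D'$. By \eqref{eq:shell},
$$\Big\|\sum g_i(h)\beta_i\Big\|_\tau\lesssim J(\tau):=R^2\Gamma/|\tau|.$$
By \eqref{eq:lossy} with $\gamma=1$ and \eqref{eq:coarea},
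\begin{equation}\label{eq:known}
\int\big(\|u\|_\tau^2+|\tau|^{-1/2}\|v\|_\tau^2+|\tau|^{1/2}\Gamma^2\big)dA\lesssim\|u\|^2.
\end{equation}
It remains to estimate $J$. Choose closed homogeneous forms $\alpha_i^*$ of degrees $-k_i$ with $\langle\alpha_j,\alpha_i^*\rangle=\delta_{ij}$. If $\ell H_{k_i-1}=0$, then $\ell\alpha_i^*$ is exact by Serre duality, and the test form (II) is available for $\alpha_i^*$. (For $q=n-1$ this case does not occur, as it would force $\alpha_i^*=0$.)

Take $s=R$. Use (II) for $k_i>\kappa$ and (I) for $k_i=\kappa$. Pair \eqref{eq:decomp} with these forms. By \eqref{eq:stokes} and Lemma \ref{lem:test}, for almost every $\tau$,
$$|g_i|\lesssim R^{\kappa-k_i}\|u\|_\tau+|\tau|R^{\kappa-k_i-2}\|v\|_\tau+\sum_j|g_j||\tau|R^{k_j-k_i-1}.$$
Multiply by $R^{k_i-\kappa+2}/|\tau|$, sum over $i$, and use $R^2\lesssim|\tau|$. This gives
$$J\lesssim\|u\|_\tau+\|v\|_\tau+|\tau|^{1/2}\Gamma.$$
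So $\int J^2dA\lesssim\|u\|^2$ by \eqref{eq:known}, which proves the first assertion.

Under (C2), all $k_i$ equal $\kappa$, and (II) is available for every $i$ and every $s\leq R$. There are $\gtrsim\log(1/|\tau|)$ radii $s=2^{-l}R$ in the interval $[|\tau|^{1/16}R,R]$. For one of them,
$$\|1_{A_s}u\|_\tau^2\lesssim\|u\|_\tau^2/\log(1/|\tau|).$$
With this $s$, the same pairing gives $\Gamma\lesssim\|1_{A_s}u\|_\tau+|\tau|s^{-2}\|v\|_\tau+|\tau|s^{-1}\Gamma$. Therefore
$$J\lesssim\big(\log(1/|\tau|)\big)^{-1/2}\|u\|_\tau+|\tau|^{-1/8}\|v\|_\tau+|\tau|^{7/16}\Gamma.$$
By \eqref{eq:known}, $\int J^2\log(1/|\tau|)\,dA\lesssim\|u\|^2$. The form $v$ satisfies a stronger estimate by \eqref{eq:lossy}.
\end{proof}

\subsection{Necessity of the conditions}

\begin{thm}\label{thm:nec}
If (C2) fails at $a$, there is no compact solution operator on the range of $\dq_w$ in $L^2_{p,q}(\Omega^*)$. If (C1) fails at $a$, this range is not closed.
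\end{thm}

\begin{proof}
Suppose that (C2) fails. Then there is a closed homogeneous form $\alpha$ of degree $k$, with nonzero class in $H_k$, such that either $k>\kappa$, or $k=\kappa$ and $\alpha=\ell\alpha'$ with $\alpha'$ homogeneous. In both cases, summing \eqref{eq:shell} over dyadic $s$ with $|\tau|\lesssim s\lesssim R$ gives
\begin{equation}\label{eq:alpha}
\|\alpha\|_\tau^2\lesssim|\tau|^{k-\kappa}.
\end{equation}

Fix a large integer $l$. By Serre's vanishing theorem, $h^l\alpha=\dq\beta$, where $\beta$ is a finite sum of homogeneous forms of degrees at least $k+l$. Let $\chi_0$ be a cut-off function with small support which equals $1$ near $a$. For small $t>0$ put
$$u_t=\dq\big(\chi_0\,t^l(h+t)^{-2l}\beta\big),\qquad\theta_t(\tau)=\frac{t^l\tau^l}{(\tau+t)^{2l}}.$$
Then $u_t$ lies in the range of $\dq_w$ on $\Omega^*$. It is the sum of $\chi_0\theta_t(h)\alpha$ and a term of size $O(t^l)$, because $\Re h\gtrsim1$ on $\Omega\cap\supp d\chi_0$. For $\Re\tau>0$ we have $|\theta_t|\leq\min(|\tau|/t,t/|\tau|)^l$. So \eqref{eq:coarea} and \eqref{eq:alpha} give
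\begin{equation}\label{eq:upper}
\|u_t\|^2\lesssim t^{k-\kappa+2}.
\end{equation}

Let $v$ be any $L^2$-solution of $\dq_wv=u_t$. Choose $\alpha^*$ of degree $-k$ with $\langle\alpha,\alpha^*\rangle=1$. For $|\tau-t|<t/2$ we have $|\theta_t(\tau)|\sim1$ and $R^2\sim t$. Apply \eqref{eq:stokes} with the test form (I) and $s=R$. By Lemma \ref{lem:test}, for small $t$ and almost every such $\tau$,
$$1\lesssim|\tau|R^{\kappa-k-2}\|v\|_\tau\sim R^{\kappa-k}\|v\|_\tau.$$
Integrating over the disc, we obtain
\begin{equation}\label{eq:lower}
\|v\|^2\gtrsim t^{k-\kappa+2}.
\end{equation}
The forms $t^{-(k-\kappa+2)/2}u_t$ are bounded in $L^2$ and tend to $0$ pointwise, hence weakly. By \eqref{eq:lower}, the norms of their primitives stay away from $0$. So no solution operator is compact.

Now suppose that (C1) fails. Choose $\alpha$ of degree $k\geq\kappa$ such that $\ell\alpha$ has nonzero class, and define $u_t$ as before. Then \eqref{eq:alpha} and \eqref{eq:upper} hold with additional factors $\log(1/|\tau|)$ and $\log(1/t)$, respectively. By Serre duality we can take $\alpha^*=\ell\alpha^{**}$, with $\alpha^{**}$ closed and homogeneous. Lemma \ref{lem:test}(b) then gains a factor $|\tau|/R\sim t^{1/2}$, and \eqref{eq:lower} improves to $\|v\|^2\gtrsim t^{k-\kappa+1}$. Thus
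$$\frac{\|v\|^2}{\|u_t\|^2}\gtrsim\frac1{t\log(1/t)}\longrightarrow\infty,$$
and the range is not closed.
\end{proof}

\subsection{Compactness of the $\dq_w$-Neumann operator}

The operator $\Box_{p,q}$ has closed range exactly if $\dq_w$ has closed range in $L^2_{p,q}$ and in $L^2_{p,q+1}$. In that case
\begin{equation}\label{eq:N}
N_{p,q}=\mathbf S_q^*\mathbf S_q+\mathbf S_{q+1}\mathbf S_{q+1}^*,
\end{equation}
where $\mathbf S_q$ and $\mathbf S_{q+1}$ are the minimal solution operators, extended by zero (see \cite{HL} and \cite[Section 2.2]{OR}). Both summands are non-negative. So $N_{p,q}$ is compact exactly if $\mathbf S_q$ and $\mathbf S_{q+1}$ are.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Under (C3) there are no forms $\alpha_i$, and Proposition \ref{prop:main} shows that $a$ is solvable with weight $|h|^{-\gamma/2}$, whether or not it is transversal. This includes the case $q=n$, since $\dim Y=n-1$. The other singular boundary points are covered by Theorem \ref{thm:suff}. As $|h|\lesssim r$, the weights $|h|^{-\gamma/2}$ and $\log(1/|h|)$ tend to infinity at $a$. Lemma \ref{lem:good} and Theorem \ref{thm:local} now give sufficiency in (i) and (ii). Necessity is Theorem \ref{thm:nec}, and the statement on $N_{p,q}$ follows from \eqref{eq:N}.
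\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=n$ or $q=n$, use Lemma \ref{lem:good}, Theorem \ref{thm:local} and \eqref{eq:N}. Let $p+q>n$. Then $\kappa\geq2$ and $(p-1)+q>\dim Y$. By the Kodaira--Akizuki--Nakano theorem,
$$H^q(Y,\Omega_Y^p(k))=H^q(Y,\Omega_Y^{p-1}(k))=0\qquad\text{for }k\geq1.$$
So (C3) holds by \eqref{eq:euler}. The same is true in bidegree $(p,q+1)$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\Sigma\subset\PP^2$ be a smooth quintic, so that $\Omega^1_\Sigma=\OO(2)$. Let $Y=\Sigma^{n-1}$ in its Segre embedding, and let $x\neq0$ be a linear form on $\PP^2$. The map $x:H^1(\Sigma,\OO(1))\to H^1(\Sigma,\OO(2))$ is nonzero, since it is dual to the injection $H^0(\Sigma,\OO)\to H^0(\Sigma,\OO(1))$.

Let $1\leq q\leq n-1$ and $p+q\leq n$, and put $p'=\max(p-1,0)$. Then $p'+q\leq n-1$. Let $\alpha_0\in H^q(Y,\Omega_Y^{p'}(1))$ be the exterior product of $q$ classes in $H^1(\Sigma,\OO(1))$ not annihilated by $x$, of $p'$ nonzero sections of $\Omega^1_\Sigma(1)$, and of nonzero sections of $\OO(1)$ on the remaining factors. For the linear form $\ell_0=x\otimes\dots\otimes x$, the K\"unneth formula gives $\ell_0\alpha_0\neq0$.

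If $p=0$, this says that $\ell_0H_1\neq0$. If $p\geq1$, the exterior derivative on the cone is a map of sheaves $d:\Omega_Y^{p-1}(1)\to\E^p(1)$, and $\iota\circ d$ is the identity by Cartan's formula. So $\iota(\ell_0\,d\alpha_0)=\ell_0\alpha_0\neq0$, and again $\ell_0H_1\neq0$. Note that $\kappa\leq1$.

Hence a generic linear form $\ell$ is transversal to $Y$ and violates (C1) in all these bidegrees at once. Let $\rho=r^2-\Re\ell$ and let $B$ be the ball $\{\rho<0\}$. On $\{\rho=0\}$ the radial derivative $r\partial_r\rho$ equals $r^2$. So $b\Omega$ is smooth away from the vertex, and Theorem \ref{thm:nec} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
In bidegree $(0,n-1)$ we have $\kappa=0$, and $H_k$ is dual to $H^0(Y,\OO(d-n-1-k))$. So $H_k\neq0$ exactly if $k\leq d-n-1$, and $\ell:H_k\to H_{k+1}$ is surjective. Thus (C1) is equivalent to $d\leq n+1$, and (C2) is equivalent to $d\leq n$. In bidegree $(0,n)$, (C3) always holds.
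\end{proof}

Condition (C2) is strictly weaker than (C3). For the three-dimensional node, $Y=\PP^1\times\PP^1$, and in bidegree $(1,1)$ we have $\kappa=0$. The sequence \eqref{eq:euler} gives $H_0\neq0$ and $H_k=0$ for $k\neq0$. So at a transversal boundary point there is a compact solution operator, although $H_\kappa\neq0$.

\subsection{Compactness of the $\dq_s$-Neumann operator}

Let $\dq_s$ be the minimal closed extension of $\dq$ from forms with compact support in $\Omega^*$. Its Laplacian on $(n-p,n-q)$-forms is conjugate to $\Box_{p,q}$ under the conjugate-linear Hodge star operator (see \cite[Section 4.3]{R2}). We conclude:

\begin{thm}
Theorems \ref{thm:main}, \ref{thm:counter} and \ref{thm:criterion} and Corollary \ref{cor:hyp} describe boundedness and compactness of the $\dq_s$-Neumann operator $N^s_{n-p,n-q}$ in the same way as for $N_{p,q}$.
\end{thm}

\end{document}
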